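\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Dens}{\mathrm{Dens}}
\newcommand{\Jac}{\mathrm{Jac}_\mu}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spherical geometry of densities]
{Spherical geometry of densities, prescribed Jacobians and a regularity bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khesin, Lenells, Misio\l ek and Preston
that the quotient $\Diff(M)/\Diff_\mu(M)$, with its $\dot H^1$-metric, is isometric
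to the positive part of a sphere in $L^2(M,d\mu)$. The proof covers smooth
diffeomorphisms and $H^s$ diffeomorphisms for every real $s>n/2+1$, and it includes
the sharp form of Moser's lemma on which the theorem depends.

The main step is to iterate a factorization of Dacorogna and Moser, which makes a
density one derivative smoother each time it is used. After finitely many steps
classical ordinary differential equations suffice, and the theory of flows of
Sobolev vector fields is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Arnold \cite{A} interpreted ideal fluid motion as a geodesic flow,
right-invariant metrics on diffeomorphism groups have been a standard tool in the
study of nonlinear evolution equations. One of the few whose geometry is known
explicitly is the degenerate $\dot H^1$-metric
\begin{equation}\label{metric}
\llangle u\circ\eta,v\circ\eta\rrangle_{\dot H^1}
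=\frac14\int_M\diver u\,\diver v\,d\mu
\end{equation}
on the diffeomorphisms $\eta$ of a closed $n$-manifold $M$ with volume form $\mu$.
Khesin, Lenells, Misio\l ek and Preston \cite[Theorem 3.1]{KLMP} showed that
$\eta\mapsto\sqrt{\Jac\eta}$ identifies the quotient by the volume-preserving subgroup
with the set of positive functions on a round sphere in $L^2(M,d\mu)$. Their results on
the Hellinger distance and on integrability rest on this theorem. The case of the
circle is due to Lenells \cite{L}, and the constant curvature of the corresponding
Fisher-Rao metric on densities was found by Friedrich \cite{Fr}.

In this paper we give a short and complete proof of the theorem. That the map preserves
the metric is a change of variables. The difficulty is to show that it is
\emph{onto}, that is, to solve
\begin{equation}\label{jaceq}
\Jac\eta=\rho,\qquad \rho\in H^{s-1},\quad \eta\in H^s,\quad s>n/2+1,
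\end{equation}
for every positive $\rho$ of the correct total mass. For this step both \cite{KLMP} and
the survey \cite{KMM} refer to Moser \cite{M} and to Ebin and Marsden \cite{EM}.
Moser's flow does not by itself solve \eqref{jaceq}. Its velocity field is only as
regular as $\rho$, so it is one derivative short, and for $s\le n/2+2$ it need not
even be Lipschitz.

The closest earlier work is that of Dacorogna and Moser \cite{DM}, who recovered the
missing derivative for H\"older data on Euclidean domains; for Sobolev data on domains
see Ye \cite{Y}. They write $\rho=\sigma\,\Jac\varphi$, where $\sigma$ is smooth and
$\varphi$ is found by a contraction argument near the identity, and they remove the
remaining density $\sigma\circ\varphi^{-1}$ by a flow. Transplanting this scheme to $M$
gives the shortest previous route to \eqref{jaceq} that we know. It requires the theorem
that a time-dependent $H^s$ vector field has a flow in $\Diff^s(M)$. That theorem is
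the hardest ingredient, because the flow equation is not Lipschitz on $\Diff^s(M)$.
It is proved in \cite{EM} for $s>n/2+2$, and the full range takes considerably more
work; see \cite{FM,BB,BV}.

We show that this ingredient can be dropped. The remaining density
$\sigma\circ\varphi^{-1}$ lies in $H^s$, one derivative above $\rho$, so the same
factorization applies to it with $s+1$ in place of $s$. After $\lceil n/2\rceil+2$
repetitions the density is of class $C^k$ with $k\ge s$, and the ordinary $C^k$ flow
finishes the proof. No separate contraction argument is needed either, since
$\varphi$ is supplied by the fact that $\Jac$ is a submersion. What is left consists of
two computations that the theorem calls for in any case: the differential of the
Jacobian, which gives the isometry, and the classical flow, which gives the smooth
case. The sharp Sobolev statement costs two more paragraphs and no estimates.

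The theorem, the two computations and the single factorization belong to the authors
named above. Our contribution is the iteration, which we have not seen in the
literature, together with the variant in Remark \ref{noflow}, which proves the
Sobolev statement without solving any ordinary differential equation.

A word on what is assumed. We use the implicit function theorem in Hilbert spaces,
the $C^k$ theory of ordinary differential equations on $M$, and the three standard
facts listed in Section \ref{sobolev}. No form of Moser's lemma and no result
of \cite{KLMP} is quoted in the proof.

\smallskip
The paper is organized as follows. In Section \ref{background} we fix the setting and
differentiate the Jacobian. In Section \ref{sphere} we state the isometry theorem and
reduce it to equation \eqref{jaceq}. In Section \ref{lifts} we solve that equation.

\section{Geometric background}\label{background}

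\subsection{Sobolev functions and diffeomorphisms}\label{sobolev}

Let $M$ be a closed, connected, oriented Riemannian $n$-manifold with volume form
$\mu$.\footnote{Connectedness is implicit in \cite{KLMP} and is necessary, since a
diffeomorphism can only permute the volumes of the components. Orientation is a
convenience: without it, use the Riemannian measure and absolute values of
determinants.}
For real $s>n/2+1$ let $\Diff^s(M)$ be the set of orientation-preserving $C^1$
diffeomorphisms of class $H^s$, and let $e$ be the identity. We write $H^m=H^m(M,\R)$,
and $H^m_0$ for the subspace of functions of mean zero. We use the following facts;
see \cite{T} for (S1) and (S3), and \cite{EM} and
\cite[Theorem 1.2 and Appendix B]{IKT} for (S2).

\begin{itemize}
\item[(S1)] Let $m>n/2$. Then $H^m$ is a Banach algebra in which smooth functions are
dense. For integers $k\ge0$ there are continuous inclusions $H^m\subset C^k$ if
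$m>n/2+k$, and $C^k\subset H^m$ if $k\ge m$. Substituting $H^m$ functions into a
smooth function defines a smooth map into $H^m$, whose derivative is computed
pointwise.

\item[(S2)] $\Diff^s(M)$ is a group and an open subset of the Hilbert manifold
$H^s(M,M)$. For fixed $\eta\in\Diff^s(M)$ the operator $f\mapsto f\circ\eta$ is bounded
on $H^m$ for $0\le m\le s$. Right translation by $\eta$ is smooth, and its differential
$u\mapsto u\circ\eta$ identifies the $H^s$ vector fields with $T_\eta\Diff^s(M)$.

\item[(S3)] The Laplacian $\Delta=\diver\nabla\colon H^{m+2}_0\to H^m_0$ is an
isomorphism for $m\ge0$. Hence $K=\nabla\Delta^{-1}$ is a bounded operator from $H^m_0$
to $H^{m+1}$ vector fields, and $\diver Kh=h$.
\end{itemize}

We also allow $s=\infty$, with $H^\infty=C^\infty$ and $\Diff^\infty(M)=\Diff(M)$.
A map between these Fr\'echet manifolds is smooth if it takes smooth one-parameter
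families to smooth one-parameter families; see \cite{KM}.

\subsection{The action on densities}

For $m>n/2$ set
$$
\Dens^m(M)=\Big\{\rho\in H^m:\ \rho>0,\ \int_M\rho\,d\mu=\mu(M)\Big\}.
$$
This is a convex open subset of the affine space $1+H^m_0$. The Jacobian is defined by
$\eta^*\mu=(\Jac\eta)\,\mu$, and the pull-back of $\rho\mu$ by $\eta$ has density
$$
P_\eta\rho=(\rho\circ\eta)\,\Jac\eta .
$$
The chain rule and the change of variables formula give
\begin{equation}\label{action}
P_{\xi\circ\eta}=P_\eta P_\xi,\qquad
P_\eta1=\Jac\eta,\qquad
\int_M P_\eta\rho\,d\mu=\int_M\rho\,d\mu .
\end{equation}
The stabilizer of $1$ in $\Diff^s(M)$ is the volume-preserving subgroup
$\Diff^s_\mu(M)$. The following computation is classical; see \cite{EM}.

\begin{proposition}\label{submersion}
For $n/2+1<s\le\infty$ the map $\Jac\colon\Diff^s(M)\to\Dens^{s-1}(M)$ is smooth.
Its differential at $\eta$ is
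\begin{equation}\label{djac}
(\Jac)_{*\eta}(u\circ\eta)=P_\eta(\diver u),
\end{equation}
and it maps onto $H^{s-1}_0$. If $s<\infty$, then the image of $\Jac$ is open, and
$\Jac$ has a smooth section near every point of its image.
\end{proposition}

\begin{proof}
Take charts in which $\mu=a\,dx$ on the source and $\mu=b\,dy$ on the target. Then
$\Jac\eta=a^{-1}(b\circ\eta)\det D\eta$ is a smooth function of $x$, $\eta$ and
$D\eta$, so $\Jac$ is a smooth map into $H^{s-1}$ by (S1). At $\eta=e$ we may take
$b=a$, and the derivative in the direction $u$ is
$a^{-1}\sum_i\partial_i(au^i)=\diver u$.

By (S1), (S2) and \eqref{action}, $P_\eta$ is a continuous linear automorphism of
$H^{s-1}$ that preserves $H^{s-1}_0$. Differentiating
$\Jac(\xi\circ\eta)=P_\eta(\Jac\xi)$ at $\xi=e$ gives \eqref{djac}. By (S3) this
differential has the continuous right inverse $h\mapsto(KP_\eta^{-1}h)\circ\eta$.
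The last assertion now follows from the implicit function theorem.
\end{proof}

\section{The $\dot H^1$-geometry of the quotient}\label{sphere}

\subsection{The isometry theorem}

Let $S^\infty_r$ be the sphere of radius $r=\sqrt{\mu(M)}$ about the origin of
$L^2(M,d\mu)$. As in \cite{KLMP}, $\Diff^s(M)/\Diff^s_\mu(M)$ denotes the space of
right cosets $\Diff^s_\mu(M)\circ\eta$. Its manifold structure is the one for which the
projection $\pi$ from $\Diff^s(M)$ is smooth and has a smooth section near every point
of the quotient.\footnote{Such a structure induces the quotient topology. Its existence
and uniqueness are established in the proof below.}

\begin{theorem}[Khesin, Lenells, Misio\l ek and Preston]\label{main}
Let $n/2+1<s\le\infty$. The map $\Phi(\eta)=\sqrt{\Jac\eta}$ induces a diffeomorphism
$$
\bar\Phi\colon\Diff^s(M)/\Diff^s_\mu(M)\longrightarrow
\mathcal U=\{f\in S^\infty_r\cap H^{s-1}:\ f>0\}.
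$$
The form \eqref{metric} descends to a non-degenerate metric on the quotient, and
$\bar\Phi$ is an isometry from this metric to the $L^2$ metric. The set $\mathcal U$ is
geodesically convex, and it is open in $S^\infty_r\cap H^{s-1}$ for the $H^{s-1}$
topology.
\end{theorem}

The substance of the theorem is the following statement. It is proved in
Section \ref{lifts}, using only Section \ref{background}.

\begin{proposition}\label{onto}
For $n/2+1<s\le\infty$ the map $\Jac\colon\Diff^s(M)\to\Dens^{s-1}(M)$ is surjective
and has a smooth section near every point.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The positive functions form an open cone in $H^{s-1}$, so $\mathcal U$ is open in
$S^\infty_r\cap H^{s-1}$. By (S1) the square root is a diffeomorphism of this cone, and
it takes $\Dens^{s-1}(M)$ onto $\mathcal U$. By Proposition \ref{onto}, $\Phi$ is
therefore a smooth surjection onto $\mathcal U$ with smooth local sections. Its fibres
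are the cosets, because by \eqref{action} the equality $P_\eta1=P_\zeta1$ is equivalent
to $P_{\eta\circ\zeta^{-1}}1=1$.

Thus $\bar\Phi$ is a bijection, and it transports to the quotient a manifold structure
of the required kind. For any structure of that kind, $\bar\Phi$ is locally $\Phi$
composed with a section of $\pi$, and $\bar\Phi^{-1}$ is locally $\pi$ composed with a
section of $\Phi$. Hence $\bar\Phi$ is a diffeomorphism and the structure is unique.

By \eqref{djac} we have
$\Phi_{*\eta}(u\circ\eta)=\frac12\big((\diver u)\circ\eta\big)\sqrt{\Jac\eta}$, so
\eqref{action} gives
\begin{align*}
\int_M\Phi_{*\eta}(u\circ\eta)\,\Phi_{*\eta}(v\circ\eta)\,d\mu
&=\frac14\int_M P_\eta(\diver u\,\diver v)\,d\mu\\
&=\llangle u\circ\eta,v\circ\eta\rrangle_{\dot H^1}.
\end{align*}
In other words, \eqref{metric} is the pull-back of the $L^2$ metric by
$\Phi=\bar\Phi\circ\pi$. Every $\Phi_{*\eta}$ is surjective by
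Proposition \ref{submersion}. So \eqref{metric} descends to the quotient, where it is
the pull-back of the $L^2$ metric by the diffeomorphism $\bar\Phi$.

Finally, two functions $f,g\in\mathcal U$ are not antipodal. The shortest arc of
$S^\infty_r$ joining them is the radial projection of the segment $(1-t)f+tg$,
$0\le t\le1$, and it consists of positive $H^{s-1}$ functions. Hence $\mathcal U$ is
geodesically convex.
\end{proof}

\subsection{Curvature and distance}

Since the shortest arcs of the sphere stay in $\mathcal U$, we recover the following
formulas of \cite{KLMP}.

\begin{corollary}
The quotient has constant sectional curvature $1/\mu(M)$, and its Riemannian distance is
$$
\dist_{\dot H^1}\big(\pi(\eta),\pi(\zeta)\big)
=r\arccos\Big(\frac1{r^2}\int_M\sqrt{\Jac\eta\;\Jac\zeta}\,d\mu\Big).
$$
\end{corollary}

\section{Diffeomorphisms with prescribed Jacobian}\label{lifts}

\subsection{The classical flow}

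We begin with the construction of Moser \cite{M}, which we apply only to densities
with derivatives to spare.

\begin{proposition}\label{flow}
Let $k\ge2$ be an integer and $m>n/2+k$, or let $k=m=\infty$. Every
$\rho\in\Dens^m(M)$ is the Jacobian of an orientation-preserving $C^k$ diffeomorphism
$\psi$. For $m=\infty$ one can choose $\psi$ to depend smoothly on $\rho$.
\end{proposition}

\begin{proof}
For $0\le t\le1$ put
$$
\rho_t=(1-t)\rho+t>0,\qquad X_t=\frac{K(\rho-1)}{\rho_t}.
$$
By (S1) and (S3) the field $X$ is of class $C^k$ on $[0,1]\times M$. Its flow $\psi_t$,
with $\psi_0=e$, therefore consists of orientation-preserving $C^k$ diffeomorphisms.
Liouville's formula gives
$$
\frac{d}{dt}P_{\psi_t}\rho_t
=P_{\psi_t}\big(\partial_t\rho_t+\diver(\rho_tX_t)\big)
=P_{\psi_t}\big((1-\rho)+(\rho-1)\big)=0 .
$$
Hence $\Jac\psi_1=P_{\psi_1}\rho_1=\rho_0=\rho$, and we take $\psi=\psi_1$. If $\rho$ is
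smooth and depends smoothly on a parameter, then so do $X$ and its flow.
\end{proof}

\subsection{Gaining derivatives}

The next statement is the factorization of Dacorogna and Moser \cite{DM}, read as a
regularization of the density.

\begin{proposition}\label{gain}
Let $n/2+1<s<\infty$. For every $\rho\in\Dens^{s-1}(M)$ there are
$\varphi\in\Diff^s(M)$ and $\tilde\rho\in\Dens^s(M)$ such that
$\rho=P_\varphi\tilde\rho$.
\end{proposition}

\begin{proof}
By (S1) there are smooth positive functions $\sigma_j$ with $\sigma_j\to\rho$, and hence
$\rho/\sigma_j\to1$, in $H^{s-1}$. After multiplying them by constants that tend to $1$,
we may assume that $\rho/\sigma_j\in\Dens^{s-1}(M)$. By Proposition \ref{submersion} the
image of $\Jac$ contains a neighbourhood of $1=\Jac e$. So for some $j$ and some
$\varphi\in\Diff^s(M)$ we have $\rho=\sigma_j\,\Jac\varphi$. The function
$\tilde\rho=\sigma_j\circ\varphi^{-1}$ is positive, belongs to $H^s$ by (S2), and
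satisfies $P_\varphi\tilde\rho=\rho$. By \eqref{action} its integral is $\mu(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onto}]
For $s=\infty$, Proposition \ref{flow} provides a global smooth section. For $s<\infty$
it suffices, by Proposition \ref{submersion}, to prove surjectivity.

Let $\rho_0\in\Dens^{s-1}(M)$ and $N=\lceil n/2\rceil+2$. Apply
Proposition \ref{gain} with the indices $s,s+1,\dots,s+N-1$ in turn. This gives
$$
\rho_j=P_{\varphi_j}\rho_{j+1},\qquad
\varphi_j\in\Diff^{s+j}(M),\qquad
\rho_{j+1}\in\Dens^{s+j}(M)
$$
for $0\le j<N$. The last density $\rho_N$ has Sobolev index
$s+N-1>n/2+\lceil s\rceil$. By Proposition \ref{flow} we have $\rho_N=P_\psi1$ for a
diffeomorphism $\psi$ of class $C^{\lceil s\rceil}\subset H^s$. Then
$\eta=\psi\circ\varphi_{N-1}\circ\dots\circ\varphi_0$ lies in the group $\Diff^s(M)$,
and by \eqref{action}
$$
\Jac\eta=P_{\varphi_0}\cdots P_{\varphi_{N-1}}P_\psi1=\rho_0. \qedhere
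$$
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{noflow}
For $s<\infty$ connectedness can replace even the classical flow. If
$\sigma\in\Dens^{s+1}(M)$, then $\eta\mapsto\sigma\circ\eta$ is a $C^1$ map from
$\Diff^s(M)$ to $H^s$ by \cite[Theorem 1.2 and Appendix B]{IKT}. Hence
$\eta\mapsto P_\eta\sigma$ is a $C^1$ map into $\Dens^{s-1}(M)$. Its differential at $e$
is $u\mapsto\diver(\sigma u)$, with right inverse $h\mapsto\sigma^{-1}Kh$. The
$\Diff^s(M)$-orbit of $\sigma$ thus contains a neighbourhood of $\sigma$, and it is open
because each $P_\eta$ is a homeomorphism. Two applications of Proposition \ref{gain}
show that every orbit contains such a $\sigma$. So all orbits in the convex set
$\Dens^{s-1}(M)$ are open, and there is only one.
\end{remark}

\begin{remark}
For finite $s$ our solution $\eta$ depends on the approximations chosen in
Proposition \ref{gain}, and we obtain no bound for it in terms of $\rho$. The theorem
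needs neither a canonical solution nor a bound. For a distinguished solution, selected
by a geodesic problem on $\Diff^s(M)$, see Modin \cite{Mo}.
\end{remark}

\end{document}
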